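\documentclass[11pt,twoside]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}

\begin{document}

\title[Ore sets for topologically nilpotent derivations]{Canonical Ore sets and
skew Laurent series for topologically nilpotent derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

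\begin{abstract}
Let $R$ be a Noetherian pseudocompact ring. Schneider and Venjakob attached to
the skew power series ring $A=R[[t;\sigma,\delta]]$ a canonical Ore set $S$ and
identified a completion of $A_S$ with a skew Laurent series ring $B$, provided
that $\delta$ is $\sigma$-nilpotent and maps $R$ into its radical. We prove these
results assuming only that $\delta$ is topologically nilpotent, which we show to
be equivalent to the existence of $A$. For $\sigma$-nilpotent $\delta$ we also
prove that $A$ and $B$ are Noetherian and that $B$ is faithfully flat over $A_S$
if $R$ is commutative, or if $R$ is profinite and has a $\sigma$-stable
filtration with Noetherian graded ring.
\end{abstract}
\maketitle

\section*{Introduction}

The main conjectures of non-commutative Iwasawa theory are formulated over
localisations of Iwasawa algebras \cite{cfksv}. The algebras in question are skew
power series rings $A=R[[t;\sigma,\delta]]$ over a Noetherian pseudocompact ring
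$R$, and Schneider and Venjakob studied the localisation from this point of
view. Put
\begin{align*}
 S_l&:=\{s\in A : A/As \text{ is finitely generated over } R\},\\
 S_r&:=\{s\in A : A/sA \text{ is finitely generated over } R\}.
\end{align*}
Their main theorem \cite[thm.\ 2.25, prop.\ 2.27]{sv2} says that $S:=S_l=S_r$ is
an Ore set of regular elements, and that a completion of $A_S$ is a ring $B$ of
skew Laurent series with infinite negative part. It rests on two hypotheses. The
first, under which $A$ was constructed in \cite{sv1}, is that $\delta$ is
\emph{$\sigma$-nilpotent}: for every $n$, all words in $\sigma,\sigma^{-1},\delta$
with sufficiently many letters $\delta$ map $R$ into $\Jac(R)^n$. The second is
that $\delta(R)\subseteq\Jac(R)$. The purpose of this paper is to replace both by
the condition that $\delta$ is \emph{topologically nilpotent}:
\[
 \text{for every $n$ there is an $m$ such that } \delta^m(R)\subseteq\Jac(R)^n.
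\]
No further weakening is possible, since without this condition there is no
pseudocompact ring $A$.

The closest later result known to us is due to Witte. He notes the necessity of
topological nilpotence \cite[\S2.1]{witte}, and he constructs a left denominator
set in $A$ if $A$ exists and $\Jac(R)$ contains an open ideal stable under
$\sigma$ and $\delta$ \cite[thm.\ 2.18]{witte}. Other sufficient conditions for the
existence of $A$ ask for some compatibility of $\delta$ with a filtration
\cite{letzter,jw2}; the introduction of \cite{jw2} points out that the existence
problem is not fully understood. Over discrete rings, skew power series exist for
locally nilpotent $\delta$ \cite[thm.\ 5.3]{gsz}, and Laurent series with finite
negative part exist if moreover $\delta\sigma^{-1}$ is nilpotent \cite[\S2]{gs}.\\

In section 1 we show that topological nilpotence suffices for the existence of
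$A$. In this generality we have no stable ideals of $R$ at our disposal by which
to reduce to Artinian coefficients. Our substitute is Proposition \ref{key},
which provides an integer $\nu$ with
\[
 \fc:=A\,\Jac(R)^\nu A\ \subseteq\ \Jac(R)A\cap A\,\Jac(R).
\]
It comes from a splitting property of modules induced from simple $R$-modules.

The rings $A/\fc^k$ are not given as skew power series rings, so that the
structure theory of \cite[\S2.2]{sv2} is not available for them. In section 2 we
bound the number of generators of their one-sided ideals, and we deduce from this
bound that they become Artinian when $t$ is inverted. We then follow
\cite{sv2} in passing to the projective limit. The outcome is our main result,
Theorem \ref{main}: \emph{for every topologically nilpotent $\delta$ the ring $B$
exists and is pseudocompact,
\[
 S_l=S_r=A\cap B^\times
\]
is a left and right Ore set of regular elements, and $B$ is the completion of
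the semilocal ring $A_S$ at its Jacobson radical.}\\

Section 3 deals with the Noetherian property and with flatness, for
$\sigma$-nilpotent $\delta$. In \cite{sv2} these are obtained for Iwasawa
algebras (thm.\ 3.7), and in prop.\ 1.15 for filtered rings $R$ such that
$\delta$ raises the filtration, $\sigma$ acts trivially on $\gr R$, and $\gr R$ is
an almost normalising extension of its degree zero part. Theorem \ref{noeth} shows
that the last two conditions can be replaced by $\gr R$ being Noetherian, that for
profinite $R$ the first can be dropped as well, and that for commutative $R$ no
condition is needed. For profinite $R$ we pass to a high $p$-power of a power of
$t$. When $\sigma$ and $\delta$ commute this device is familiar from the work of
Jones and Woods \cite{jw1,jw2}. We do not assume that they commute, and need
instead the growth estimate of Proposition \ref{charp}. We do not decide whether
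$A$ and $B$ are Noetherian for every $R$. Section 4 contains the application to
Iwasawa algebras and two examples.

\section{Skew power series rings}

The terms Noetherian, Artinian, Ore and flat refer to both sides unless a side is
named. A pseudocompact ring is a complete Hausdorff topological ring in which the
open ideals form a basis of neighbourhoods of zero and have Artinian quotients. We
use freely that finitely generated submodules and finite sums of closed submodules
of a pseudocompact module are closed (\cite[IV.3]{gabriel}, \cite[\S0]{sv1}).

We fix a Noetherian pseudocompact ring $R$ and put $J:=\Jac(R)$. The topology of
$R$ is the $J$-adic one \cite[rem.\ 0.1]{sv1}. Let $\sigma$ be an automorphism and
$\delta$ a left $\sigma$-derivation of $R$, and let $P:=R[t;\sigma,\delta]$ be the
skew polynomial ring, so that $tr=\sigma(r)t+\delta(r)$. Its opposite is the skew
polynomial ring over $R^{\op}$ for $\sigma^{-1}$ and
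$\delta':=-\delta\sigma^{-1}$. From $\sigma(J)=J$ and the Leibniz rule we get
\begin{equation}\label{loss}
 \delta(J^{n+1})\subseteq J^n\qquad\text{and}\qquad tJ^{n+1}P\subseteq J^nP .
\end{equation}

\subsection{Existence}

Let $A:=\prod_{i\geq0}Rt^i$ be the left $R$-module of formal power series, with
the product topology. It is the completion of $P$ with respect to the subgroups
$U_n:=J^nP+Pt^n$. An ideal $I$ of $R$ is finitely generated as a right ideal, so
that $IA$ is the set of all series with coefficients in $I$.

\begin{prop}\label{exist}
The multiplication of $P$ extends to a structure of pseudocompact ring on $A$ if
and only if $\delta$ is topologically nilpotent. In this case $A$ is the
completion of $P$ with respect to the ideals $\fb_N:=Pt^NP+PJ^NP$, and it is
pseudocompact as a left and as a right $R$-module.
\end{prop}

\begin{proof}
Suppose that the multiplication extends. The closure of $U_n$ contains an open
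ideal and hence $t^mR$ for some $m$. The constant coefficient of $t^mr$ is
$\delta^m(r)$, so $\delta^m(R)\subseteq J^n$.

Conversely let $\delta$ be topologically nilpotent. We claim that for all
$i,n\geq1$ there is an $N$ with $t^NP\subseteq J^nP+Pt^i$. For $i=1$ this follows
from $t^NP\subseteq\delta^N(R)+Pt$. If $N$ works for $(i,n)$, choose $N'$ with
$t^{N'}P\subseteq J^{n+N}P+Pt$. By \eqref{loss},
\[
 t^{N+N'}P\subseteq J^nP+t^NPt\subseteq J^nP+Pt^{i+1},
\]
and the claim follows by induction on $i$.

Now let $t^NP\subseteq U_n$. Since $P=\sum_i Rt^i$ we have
$Pt^NP=Rt^NP\subseteq U_n$. Moreover $Rt^iJ^{N+n}P$ lies in $J^nP$ if $i<N$ and in
$Pt^NP$ if $i\geq N$. Thus $\fb_{N+n}\subseteq U_n\subseteq\fb_n$, and $A$ is the
projective limit of the rings $P/\fb_N$. Each of these is generated by
$1,t,\ldots,t^{N-1}$ as a left and as a right module over $R/J^N$, and so has
finite length over $R$ on both sides.
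\end{proof}

\emph{For the rest of the paper $\delta$ is topologically nilpotent}, and we write
$A=R[[t;\sigma,\delta]]$.

\begin{lem}\label{monic}
If $f\in P$ is monic, then $A/Af$ and $A/fA$ are finitely generated over $R$.
\end{lem}

\begin{proof}
Let $d$ be the degree of $f$. The $R$-submodules $Af+\sum_{i<d}Rt^i$ and
$fA+\sum_{i<d}t^iR$ are closed, and they contain $P$ by division with remainder.
Hence both are equal to $A$.
\end{proof}

\begin{lem}\label{adic}
There is an ideal $\fa\subseteq\Jac(A)$ such that the topology of $A$ is the
$\fa$-adic one.
\end{lem}

\begin{proof}
Choose an open ideal $\fa$ inside the open subgroup $JA+At$. If $\fa$ contains
$J^n$ and $t^n$, then $\fa^j$ contains $J^{nj}A+At^{nj}$ and is therefore open.

Let $\fb$ be any open ideal and $Y$ a simple right $A/\fb$-module. As $Y$ has
finite length over $R$ it contains an element $y\neq0$ with $yJ=0$. Then
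\[
 Y\fa=yA\fa=y\fa\subseteq Yt .
\]
But $Yt\neq Y$ because $t$ is nilpotent modulo $\fb$. So $Y\fa=0$. This shows
that $\fa$ maps into the radical of the Artinian ring $A/\fb$, whence $\fb$
contains a power of $\fa$. Finally $\fa\subseteq\Jac(A)$ by completeness.
\end{proof}

We fix such an ideal $\fa$. Our hypothesis on $\delta$ is not left-right symmetric
(see Example \ref{onesided}). However, in subsections 1.2 and 2.1 we only use that
$P$ is dense in the pseudocompact ring $A$, together with the two lemmas above.
It therefore suffices there to treat left modules.

\subsection{Induced modules}

The next lemma is the Euclidean algorithm for skew polynomials, with a simple
module in place of a skew field.

\begin{lem}\label{division}
Let $V$ be a left $R$-module of finite length $\ell$ and put $X:=P\otimes_RV$.
\begin{enumerate}
\item[(i)] Every $P$-submodule of $X$ is generated by $\ell$ elements.
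\item[(ii)] If $V$ is simple, then every $P$-submodule of $X$ is a direct summand
of $X$ as an $R$-module.
\end{enumerate}
\end{lem}

\begin{proof}
Since $P$ is free as a right $R$-module, a composition series of $V$ reduces (i)
to the case of simple $V$. The subgroups $X_j:=\bigoplus_{i<j}t^i\otimes V$ are
$R$-submodules of $X$. The quotient $X_{j+1}/X_j$ is a twist of $V$ by a power of
$\sigma$, hence simple, and $t$ maps it bijectively onto $X_{j+2}/X_{j+1}$.

Let $Y\neq0$ be a $P$-submodule and let $d$ be maximal with $Y\cap X_d=0$. Then
$W:=Y\cap X_{d+1}$ maps isomorphically onto $X_{d+1}/X_d$. By induction on the
degree we get $X=X_d+PW$. As $PW\subseteq Y$ and $Y\cap X_d=0$, it follows that
$X=X_d\oplus Y$ and $Y=PW$. The latter module is cyclic because $W$ is a simple
$R$-module.
\end{proof}

\begin{prop}\label{key}
There is an integer $\nu\geq1$ such that $AJ^\nu A\subseteq JA\cap AJ$.
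\end{prop}

\begin{proof}
Choose $\nu$ with $J^\nu\subseteq\fa$. Let $X=P\otimes_RV$ with $V$ simple, and
consider the $P$-submodules $Y_j:=(P\cap\fa)^jX$, with $Y_0=X$. By Lemma
\ref{division}(ii) the $R$-module $Y_{j+1}$ is a direct summand of $X$, and hence
of $Y_j$. Write $Y_j=W_j\oplus Y_{j+1}$. Then
\[
 J^\nu W_j\subseteq W_j\cap Y_{j+1}=0 .
\]
Since $X=W_0\oplus\ldots\oplus W_{j-1}\oplus Y_j$ we obtain $J^\nu X\subseteq Y_j$
for every $j$.

The module $P/PJ=P\otimes_RR/J$ is a direct sum of modules $X$ of this kind.
Therefore $J^\nu P\subseteq AJ+\fa^j$ for every $j$. The left ideal $AJ$ is
finitely generated, hence closed, and $P$ is dense in $A$. So
$J^\nu A\subseteq AJ$. The same argument for right modules gives
$AJ^\nu\subseteq JA$.
\end{proof}

We fix such a $\nu$ and put $\fc:=AJ^\nu A$. By induction on $k$ we have
\begin{equation}\label{cofinal}
 J^{\nu k}\subseteq\fc^k\subseteq J^kA\cap AJ^k\qquad\text{for all } k\geq1 .
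\end{equation}

\section{Skew Laurent series and the canonical Ore set}

Put $A_k:=A/\fc^k$ and $T:=\{1,t,t^2,\ldots\}$. In the first subsection we show
that the localisations $(A_k)_T$ exist and are Artinian. In the second we identify
their projective limit with a module of Laurent series and prove the main theorem.

\subsection{The rings $A_k$}

\begin{prop}\label{bounded}
The ideal $\fc^k$ is closed, and there is an integer $\ell_k$ such that every left
and every right ideal of $A_k$ is generated by $\ell_k$ elements. In particular
$A_k$ is a Noetherian pseudocompact ring.
\end{prop}

\begin{proof}
Let $\ell$ be the length of the left $R$-module $R/J^{\nu k}$ and let
$M:=A/AJ^{\nu k}$, a pseudocompact left $A$-module. In view of \eqref{cofinal} it
suffices to show that every submodule $L\subseteq M$ is generated by $\ell$
elements.

The module $M/\fa^iM$ is a quotient of $P\otimes_RR/J^{\nu k}$. By Lemma
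\ref{division}(i) its submodule $L/(L\cap\fa^iM)$ is generated by $\ell$ elements.
Put $L_i:=\fa L+(L\cap\fa^iM)$. The modules $L/L_i$ are generated by $\ell$
elements over the Artinian ring $A/\fa$. Their lengths are thus bounded, and the
descending chain of the $L_i$ is stationary. Hence there is a submodule
$L'\subseteq L$ with $\ell$ generators such that $L=L'+L_i$ for all $i$. The module
$Q:=L/(L'+(L\cap\fa^iM))$ then satisfies $Q=\fa Q=\fa^iQ=0$. So $L$ lies in the
closure of $L'$, which is $L'$.
\end{proof}

\begin{lem}\label{open}
For a left or right ideal $L$ of $A_k$ the following are equivalent:
\begin{enumerate}
\item[(a)] $A_k/L$ is finitely generated over $R$;
\item[(b)] $L$ is open;
\item[(c)] $L$ contains a power of $t$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $A_k/L$ is killed by $J^{\nu k}$. Under (a) it therefore has finite
length over $R$, hence over $A$, and is killed by a power of
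$\fa\subseteq\Jac(A)$. This gives (b). Next, (b) implies (c) because the powers of
$t$ tend to zero, and (c) implies (a) by Lemma \ref{monic}.
\end{proof}

\begin{prop}\label{artin}
The localisation $B_k:=(A_k)_T$ exists on both sides and is Artinian.
\end{prop}

\begin{proof}
The left ideal $A_kt^j$ is open by Lemma \ref{open}, and for any $a\in A_k$ the
sequence $t^ia$ tends to zero. Hence $t^ia\in A_kt^j$ for large $i$. Together with
the symmetric statement this says that $T$ is an Ore set. An Ore set in a
Noetherian ring is a denominator set (see \cite[\S2.1]{mr}), so $B_k$ exists.

Let $\mu$ be the product of $\ell_k$ and the length of the left module $A/\fa$. For
every left ideal $K$ of $A_k$ the length of $K/\fa K$ is at most $\mu$. Consider a
strictly increasing chain of $m+1$ left ideals of $B_k$, and let
$L_0\subsetneq\ldots\subsetneq L_m$ be their preimages in $A_k$. We construct left
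ideals $K_i\subseteq L_i$ such that $K_i/\fa K_i$ has length at least $i$. This
will show that $m\leq\mu$.

Start with $K_0=0$, and suppose that $K=K_i$ has been found. The left ideals
$K\cap(\fa K+\fa^jA_k)$ form a descending chain between $K$ and $\fa K$. Their
intersection is $\fa K$, which is closed. As $K/\fa K$ has finite length there is
a $j$ with
\[
 K\cap(\fa K+\fa^jA_k)=\fa K .
\]
Pick $f\in L_{i+1}\setminus L_i$. Left multiplication by $t$ preserves this set
because $t$ is a unit in $B_k$. We may therefore assume that $f\in\fa^jA_k$. For
$K':=K+A_kf$ we then have $K\cap\fa K'=\fa K$, so that $K/\fa K\to K'/\fa K'$ is
injective. Since $K'\neq K$ this map is not surjective, by Nakayama's lemma. Thus
we can take $K_{i+1}:=K'$.
\end{proof}

\subsection{Passage to the limit}

As in \cite[\S1.2]{sv2}, let $B$ be the left $R$-module of formal series
$\sum_{i\in\Z}r_it^i$ with $r_i\to0$ for $i\to-\infty$. We give it the strong
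topology, that is, the topology of uniform convergence of the coefficients.
Equivalently
\[
 B=\varprojlim_k\,(R/J^k)((t)),
\]
where $(R/J^k)((t))$ is the discrete $R$-module of series with finite negative
part.

\begin{prop}\label{laurent}
There is a natural topological isomorphism $B\cong\varprojlim_kB_k$. It makes $B$
a pseudocompact ring which contains $A$ as a subring, and in which left
multiplication by $R$ and right multiplication by the unit $t$ are the obvious
maps. An element of $B$ is a unit if and only if its image in $B_1$ is a unit.
\end{prop}

\begin{proof}
By \eqref{cofinal} we have surjections of $(R,A)$-bimodules
\[
 A/J^{\nu k}A\longrightarrow A_k\longrightarrow A/J^kA .
\]
In each term we pass to the direct limit along right multiplication by $t$. As
$B_k$ is the ring of right fractions of $A_k$, this gives maps
\[
 (R/J^{\nu k})((t))\longrightarrow B_k\longrightarrow (R/J^k)((t)).
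\]
They are compatible for varying $k$, and their composites in either order are
transition maps. The two projective systems thus have the same limit, and the
identification respects the maps from $A$, the left action of $R$ and the right
action of $t$. The transition maps between the Artinian rings $B_k$ are
surjective, so $B$ is pseudocompact.

By exactness of localisation on either side, the kernel of $B_k\to B_1$ is
$\fc B_k=B_k\fc$. Its $k$-th power vanishes, which implies the last assertion.
\end{proof}

By \eqref{cofinal} this ring structure does not depend on $\nu$. We call an ideal
$I$ of $R$ \emph{stable} if $\sigma(I)=I$ and $\delta(I)\subseteq I$.

\begin{rem}\label{funct}
For any ideal $I$ of $R$ the right ideal $IB$ consists of all series in $B$ with
coefficients in $I$. Indeed it is closed, being finitely generated, and it
contains the dense subset $\bigcup_jIAt^{-j}$ of the set of these series. If $I$
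is stable, then the construction applies to $R/I$, and reduction of coefficients
is a surjective ring homomorphism on both $A$ and $B$. So $IA$ and $IB$ are then
ideals, and $A/IA$ and $B/IB$ are the rings attached to $R/I$.

If the topology of $R$ is defined by stable ideals $I_k$, then the ideals $I_kA$
and $\fc^k$ are cofinal. Hence our $B$ is the ring of \cite[prop.\ 1.9,
rem.\ 1.10]{sv2} whenever the latter is defined.
\end{rem}

For an ideal $\mathfrak n$ of $A$ let $\C_A(\mathfrak n)$ be the set of elements
which are regular modulo $\mathfrak n$. The sets $S_l$ and $S_r$ are those of the
introduction.

\begin{thm}\label{main}
Let $R$ be a Noetherian pseudocompact ring, $\sigma$ an automorphism and $\delta$
a topologically nilpotent $\sigma$-derivation of $R$. Let $A\subseteq B$ be the
pseudocompact rings of Propositions \ref{exist} and \ref{laurent}, and put
$S:=A\cap B^\times$.
\begin{enumerate}
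\item[(i)] $S=S_l=S_r$.
\item[(ii)] $S=\C_A(A\cap\fb)$ for every open ideal $\fb\subseteq\Jac(B)$ of $B$,
in particular for $\fb=\Jac(B)$.
\item[(iii)] $S$ is a left and right Ore set of regular elements of $A$.
\item[(iv)] $A_S$ is a semilocal subring of $B$, and $B$ is its
$\Jac(A_S)$-adic completion.
\end{enumerate}
\end{thm}

\begin{proof}
(i) An element $s\in A$ lies in $S$ if and only if it has a left inverse in the
Artinian ring $B_1$, that is, if and only if $A_1s$ contains a power of $t$. By
Lemma \ref{open} this means that $A/(As+\fc)$ is finitely generated over $R$. So
$S_l\subseteq S$. Conversely let $s\in S$. Since $\fc\subseteq JA$ there is a
finitely generated $R$-submodule $E\subseteq A$ with $A=E+As+JA$. By iteration
$A=E+As+J^nA$ for all $n$. The closed submodule $E+As$ is therefore all of $A$,
and $s\in S_l$. The equality $S=S_r$ follows in the same way from
$\fc\subseteq AJ$.

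(ii) By Proposition \ref{laurent} the kernel of $B\to B_1$ lies in $\Jac(B)$,
which is thus open. The ring $B/\fb$ is a quotient of some $B_k$. So each of its
elements can be written both as $t^{-j}a$ and as $a't^{-j}$, with $a,a'$ in the
subring $A/(A\cap\fb)$. An element of this subring is therefore regular there if
and only if it is regular in $B/\fb$. In the Artinian ring $B/\fb$ the regular
elements are the units, and their preimage in $B$ is $B^\times$.

(iii) The elements of $S$ are regular since they are units in $B$. The Ore
condition comes from the Noetherian property of $R$, as in \cite{cfksv,sv2,witte}.
Let $s\in S$ and $a\in A$. By (i) the $R$-module $A/As$ is Noetherian. Hence for
some $d$ the class of $t^da$ is an $R$-linear combination of the classes of the
$t^ia$ with $i<d$. In other words $fa\in As$ for a monic $f\in P$, and $f\in S$ by
Lemma \ref{monic}. The right Ore condition follows from the same argument for
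$A/sA$.

(iv) By (iii) the fractions $as^{-1}$ form a subring $A_S$ of $B$. Such a fraction
is a unit in $B$ only if $a\in S$, so $A_S^\times=A_S\cap B^\times$. The map
$A_S\to B_k$ is surjective because $t\in S$. It kills $as^{-1}$ if and only if
$at^j\in\fc^k$ for some $j$, so its kernel is $\fc^kA_S$. Using left fractions we
see that the kernel also equals $A_S\fc^k$. Thus $\mathfrak q:=\fc A_S=A_S\fc$ is
an ideal with
\[
 A_S/\mathfrak q^k=B_k\qquad\text{for all }k\geq1 .
\]
We have $1+\mathfrak q\subseteq A_S\cap B^\times=A_S^\times$, whence
$\mathfrak q\subseteq\Jac(A_S)$. As $B_1$ is Artinian, $A_S$ is semilocal and
$\mathfrak q$ contains a power of $\Jac(A_S)$. The assertion now follows from
Proposition \ref{laurent}.
\end{proof}

\begin{rem}\label{recover}
If $I\subseteq J$ is a stable open ideal, then $(IB)^n=I^nB$ tends to zero and we
can take $\fb=IB$ in (ii). This gives $S=\C_A(IA)$. If $\delta(R)\subseteq J$ we
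may take $I=J$ and recover \cite[thm.\ 2.25]{sv2}.
\end{rem}

\begin{rem}
The Noetherian hypothesis on $R$ cannot be omitted from the theorem. Let
$R=\Fp\langle\langle x,y\rangle\rangle$ be the non-commutative power series ring
and $A=R[[t]]$ with $t$ central. Then $A/A(t-x)\cong R$, where $t$ acts by right
multiplication with $x$, so that $t-x\in S_l$. A series $\sum a_it^i$ maps $y$ to
$\sum a_iyx^i$, which vanishes only if all $a_i$ do. Hence $Ay\cap A(t-x)=0$, and
$S_l$ is not left Ore.
\end{rem}

\section{The Noetherian property and flatness}

\emph{In this section $\delta$ is $\sigma$-nilpotent.} Then $\delta'$ is
$\sigma^{-1}$-nilpotent. The descriptions $A=\varprojlim P/\fb_N$ and
$B=\varprojlim(A/\fc^k)_T$ show that $A^{\op}$ and $B^{\op}$ are the rings attached
to $(R^{\op},\sigma^{-1},\delta')$. It will therefore be enough to argue on one
side.

We first observe that assumption (I) of \cite[\S1.2]{sv2}, and likewise the
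hypothesis of \cite[thm.\ 2.18]{witte}, is now automatically satisfied.

\begin{lem}\label{stable}
There is a stable open ideal $I\subseteq J$. Its powers are stable and define the
topology of $R$.
\end{lem}

\begin{proof}
Let $I$ be the set of $r\in R$ with $w(r)\in J$ for every word $w$ in
$\sigma,\sigma^{-1},\delta$, including the empty word. By the Leibniz rule $w(rs)$
is a sum of products $w_1(r)w_2(s)$, so $I$ is an ideal. It is stable by
construction. Choose $m$ such that all words with at least $m$ letters $\delta$
map $R$ into $J$. The remaining words map $J^m$ into $J$ by \eqref{loss}. Hence
$J^m\subseteq I\subseteq J$.
\end{proof}

\subsection{A criterion}

Let us call $(R,\sigma,\delta)$ \emph{good} if $A$ and $B$ are left Noetherian and
the following holds.\\

\noindent\textbf{(AR)} For every left ideal $L$ of $A$ and every $k$ there is a $j$
with $L\cap J^jA\subseteq J^kL$.\\

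By \eqref{cofinal} we may replace $J$ by $\fc$ here, so (AR) is the left
Artin--Rees property of the ideal $\fc$. For left Noetherian $A$ this property is
equivalent to the following one \cite[thm.\ 4.2.2]{mr}: every finitely generated
left $A$-module with an essential submodule killed by $\fc$ is killed by a power of
$\fc$.

A central idempotent $e\in R$ with $\sigma(e)=e$ satisfies $(1-2e)\delta(e)=0$ and
thus $\delta(e)=0$. It decomposes $(R,\sigma,\delta)$, $A$ and $B$ into products,
and a product of good triples is good.

\begin{lem}\label{flat}
If $(R,\sigma,\delta)$ is good, then $B$ is flat as a right $A$-module and
faithfully flat as a right $A_S$-module.
\end{lem}

\begin{proof}
Let $L$ be a left ideal of $A$. Tensoring a finite presentation of $L$ with the
$B_k$, and using that projective limits of modules of finite length are exact, we
find $B\otimes_AL=\varprojlim B_k\otimes_AL$. As $B_k$ is flat over $A_k$, the
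kernel of $B_k\otimes_AL\to B_k$ is
\[
 B_k\otimes_{A_k}\big((L\cap\fc^k)/\fc^kL\big).
\]
By (AR), for each $k$ the transition map from the $j$-th to the $k$-th of these
kernels is zero for large $j$. Hence $B\otimes_AL\to B$ is injective and $B$ is
flat over $A$. For an $A_S$-module $M$ one has $B\otimes_{A_S}M=B\otimes_AM$, so
$B$ is flat over $A_S$ too. If $M$ is simple, it is a $B_1$-module by the proof of
Theorem \ref{main}(iv), and hence a quotient of $B\otimes_{A_S}M$. This gives
faithfulness.
\end{proof}

\begin{lem}\label{modp}
Let $p$ be a prime number with $p\in J$. If $(R/pR,\sigma,\delta)$ is good, then
so is $(R,\sigma,\delta)$.
\end{lem}

\begin{proof}
Let $C$ be $A$ or $B$. The ideals $p^iC$ are closed and tend to zero, so $C$ is
$p$-adically complete. The associated graded ring is a quotient of the polynomial
ring $(C/pC)[X]$, which is left Noetherian by Remark \ref{funct} and our
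assumption. Hence $C$ is left Noetherian.

Let $M$ be a finitely generated $A$-module with an essential submodule $E$ killed
by $\fc$, and write $M[p^i]$ for the kernel of $p^i$. These kernels stabilise, so
for large $i$ we have $p^iM\cap M[p^i]=0$ and $E\subseteq M[p^i]$. Therefore
$p^iM=0$. The $A/pA$-module $M[p]$ has the essential submodule $E\cap M[p]$ and is
thus killed by a power of $\fc$. Each $M[p^{j+1}]/M[p^j]$ embeds into $M[p]$, so
$M$ is killed by a power of $\fc$ as well.
\end{proof}

By a \emph{Noetherian filtration} of $R$ we mean a chain of ideals
$R=F^0\supseteq F^1\supseteq\ldots$ defining the topology of $R$, such that
$F^mF^n\subseteq F^{m+n}$, $\sigma(F^n)=F^n$, and
\[
 G=\bigoplus_{n\geq0}G_n:=\bigoplus_{n\geq0}F^n/F^{n+1}
\]
is Noetherian. We put $F^n:=R$ for $n<0$. Nothing is required of $\delta$, and so
the $F^nA$ and $F^nB$ are in general only right ideals.

\begin{prop}\label{criterion}
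Let $F^\bullet$ be a Noetherian filtration, and suppose that for some $N\geq1$
\begin{equation}\label{normal}
 t^Nr-\sigma^N(r)t^N\in F^{n+1}P\qquad\text{for all $n\geq0$ and $r\in F^n$.}
\end{equation}
Then $(R,\sigma,\delta)$ is good.
\end{prop}

\begin{proof}
Put $z:=t^N$. By Remark \ref{funct} we have $F^nB/F^{n+1}B=G_n((t))$, and
$\bigcup_jF^nAt^{-j}$ is dense in $F^nB$. We use \eqref{normal} and the continuity
of multiplication, first in $A$ and then in $B$. It follows that left
multiplication by $z$ preserves $F^nB$ and induces on $G_n((t))$ the bijection
\[
 \sum g_it^i\longmapsto\sum\sigma^N(g_i)t^{i+N}.
\]
By completeness $zF^nB=F^nB$. Now let $c=\sum_{j\geq j_0}c_jz^j$ with
$c_j\in F^m$, and let $f\in F^nB$, where $m,n\geq0$. Then
\begin{equation}\label{termwise}
 cf\in F^{m+n}B,\quad\text{and its class in $G_{m+n}((t))$ is }
 \sum_j\bar c_jz^j\bar f .
\end{equation}
This is clear for finite sums, so we may assume $j_0=0$. Changing $f$ by an element
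of an open ideal of $B$ contained in $F^{m+n+1}B$, we may also assume
$f\in F^nAt^{-i}$ for some $i$. Then \eqref{termwise} follows from continuity in
$A$.

The rest is the usual argument with initial terms. For
$f\in F^nB\setminus F^{n+1}B$ let $\mathrm{in}(f)$ be the non-zero term of lowest
degree of $\bar f\in G_n((t))$. It is a homogeneous element of the bigraded module
$\bigoplus_{n\geq0,\,i\in\Z}G_nt^i$, which is generated by $1,t,\ldots,t^{N-1}$
over the Noetherian ring $G[z^{\pm1};\sigma^N]$. The part with $i\geq0$ is
generated by the same elements over the Noetherian ring $G[z;\sigma^N]$.

Let $L$ be a left ideal of $C$, where $C=B$ or $C=A$. By \eqref{termwise} the
initial terms of the elements of $L$ span a submodule of the first, respectively
the second, of these modules. Choose $f_1,\ldots,f_s\in L$ whose initial terms
$\mathrm{in}(f_a)\in G_{n_a}t^{i_a}$ generate it. Let $f\in L$ with
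$\mathrm{in}(f)\in G_nt^i$. We can cancel this term, without creating lower terms
in $G_n((t))$, by subtracting a sum of elements $c_az^{j_a}f_a$ with
\[
 n_a\leq n,\qquad c_a\in F^{n-n_a},\qquad Nj_a+i_a=i,
\]
where $j_a\geq0$ if $C=A$. We repeat this for $i+1,i+2,\ldots$ and apply
\eqref{termwise} to the resulting series in $z$. This shows that
\[
 L\cap F^nC\subseteq\sum_aF^{n-n_a}Cf_a+(L\cap F^{n+1}C).
\]
Iterating over $n$ and using the completeness of $C$ we obtain
\begin{equation}\label{strict}
 L\cap F^nC\subseteq\sum_aF^{n-n_a}Cf_a\qquad\text{for all }n\geq0 .
\end{equation}
For $n=0$ this says that $L$ is finitely generated. For $C=A$ it implies (AR),
because the $F^n$ and the $J^n$ are cofinal.
\end{proof}

\subsection{Profinite coefficients}

Left multiplication by $t$ may lower the filtration, and a priori the loss caused
by $t^b$ may grow linearly with $b$. In characteristic $p$ we play this loss off
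against the fact that certain powers of $t$ are close to being central.

\begin{prop}\label{charp}
Suppose that $pR=0$ for a prime $p$ and that $R/J$ is finite. Then every Noetherian
filtration of $R$ satisfies \eqref{normal} for some $N$.
\end{prop}

\begin{proof}
\emph{Step 1: there is an $N_0\geq1$ with
$[t^{N_0p^j},R]\subseteq F^{p^j}P$ for all $j\geq0$.}
Choose a stable open ideal $I\subseteq F^1$ by Lemma \ref{stable}. By
$\sigma$-nilpotence there is an $m$ such that in the skew polynomial ring
$P/I^2P$ over $R/I^2$ we have
\[
 t^br=\sum_{i<m}w_{b,i}(r)t^{b-i}\qquad\text{for all }b\geq m,
\]
where $w_{b,i}$ is the sum of all words with $i$ letters $\delta$ and $b-i$ letters
$\sigma$. As $R/I^2$ is finite, the tuple of maps $(w_{b,i})_{i<m}$ takes the same
value for two integers $b$ and $b+N_0$. Then $t^{b+N_0}r=t^brt^{N_0}$ for all
$r\in R/I^2$. Cancelling $t^b$ we see that $t^{N_0}$ is central in $P/I^2P$.

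So the derivation $D:=[t^{N_0},-]$ of $P$ has image in $I^2P$, and it maps
$I^nP=(IP)^n$ into $I^{n+1}P$. In characteristic $p$ we have
$[t^{N_0p^j},-]=D^{p^j}$, and the image of this map lies in
$I^{p^j}P\subseteq F^{p^j}P$.

\emph{Step 2: a commutator estimate.}
Choose $d\geq1$ and finitely many $x_a\in F^{d_a}$, with $1\leq d_a\leq d$, whose
classes generate $\bigoplus_{n>0}G_n$ as a right ideal. Right ideals of $R$ being
closed, we have
\begin{equation}\label{gens}
 F^n=\sum_ax_aF^{n-d_a}\qquad\text{for } n\geq1 .
\end{equation}
From $\delta(x_ay)=\delta(x_a)y+\sigma(x_a)\delta(y)$ we get
$\delta(F^n)\subseteq F^{n-d}$ by induction on $n$. Hence
$tF^nP\subseteq F^{n-d}P$. For $b\geq0$ we may thus define $g(b)$ to be the least
integer $g\geq0$ such that $t^bF^nP\subseteq F^{n-g}P$ for all $n$. The function
$g$ is subadditive. Put $h(N):=\max_{b\leq N}g(b)$. We claim that
\begin{equation}\label{comm}
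 [t^N,R]\subseteq F^eP\quad\text{implies}\quad
 [t^N,F^n]\subseteq F^{n+e-d-h(N)}P\ \text{ for all }n .
\end{equation}
This is clear for $n\leq0$. For $n\geq1$ we use \eqref{gens} and write, with
$y\in F^{n-d_a}$,
\[
 [t^N,x_ay]=[t^N,x_a]y+x_a[t^N,y].
\]
The first summand lies in
$\sum_{b\leq N}F^et^bF^{n-d_a}\subseteq F^{n+e-d-h(N)}P$. The second lies in the
same right ideal by induction on $n$.

\emph{Step 3: for some $j$ we have $p^j>d+h(N_0p^j)$.}
Suppose not, and let $N=N_0p^j$. Step 1 and \eqref{comm} then give
$g(N)\leq h(N)+d-p^j$. Every $b\leq pN$ is of the form $qN+b'$ with
$0\leq q\leq p-1$ and $0\leq b'\leq N$. Consequently
\[
 h(pN)\leq(p-1)g(N)+h(N)\leq p\,h(N)+(p-1)(d-p^j).
\]
The non-negative numbers $u_j:=h(N_0p^j)/p^j$ therefore satisfy
\[
 u_{j+1}\leq u_j-\frac{p-1}{p}\Big(1-\frac{d}{p^j}\Big)\qquad\text{for all }j,
\]
which is absurd.

For $j$ as in Step 3 and $N=N_0p^j$, \eqref{comm} yields $[t^N,r]\in F^{n+1}P$ for
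all $r\in F^n$. The coefficient of $t^N$ in this commutator is $\sigma^N(r)-r$,
which thus lies in $F^{n+1}$. Subtracting this term we obtain \eqref{normal}.
\end{proof}

\subsection{Commutative coefficients}

A commutative $R$ is a finite product of complete local rings, which are permuted
by $\sigma$.

\begin{lem}\label{dichotomy}
Let $R$ be commutative and suppose that $\sigma$ permutes its local factors
transitively. Then $\delta(R)\subseteq J$, or $\sigma=\id+c\delta$ for some
$c\in R$.
\end{lem}

\begin{proof}
Comparing $\delta(rs)$ with $\delta(sr)$ gives
\[
 \delta(r)(\sigma(s)-s)=\delta(s)(\sigma(r)-r).
\]
If $R$ is local and $\delta(s)\notin J$, we take $c=(\sigma(s)-s)/\delta(s)$. If
$R$ is not local, then $\sigma$ fixes no maximal ideal and the elements
$\sigma(s)-s$ generate the unit ideal. The identity then shows that
$\delta=a(\sigma-\id)$ for some $a\in R$. In particular $\delta(J)\subseteq J$. We
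are done if $a\in J$ or $a\in R^\times$. Otherwise there is a primitive idempotent
$e$ with $ae\notin J$ and $a\sigma(e)\in J$. For $r\in Re$ we then have
$\delta(r)\equiv-ar$ modulo $J$. So $\delta^m(e)\equiv(-a)^me\not\equiv0$ for all
$m$, contrary to topological nilpotence.
\end{proof}

\begin{prop}\label{commutative}
If $R$ is commutative, then $(R,\sigma,\delta)$ is good.
\end{prop}

\begin{proof}
After decomposing $R$ along the orbits of $\sigma$ we are in one of the two cases
of Lemma \ref{dichotomy}.

Suppose first that $\delta(R)\subseteq J$. Put $J_0:=J$, and for $j\geq1$ let
$J_j\subseteq J$ be the ideal generated by the images of all words with at least
$j$ letters $\delta$. Then $\delta(J_j)\subseteq J_{j+1}+J^2$, and
$J_m\subseteq J^2$ for some $m\geq1$. For $n\geq1$ let $F^n$ be the sum of all
products
\[
 J_{j_1}\cdots J_{j_s}\qquad\text{with } 0\leq j_i<m\text{ and }
 \sum_i(m+j_i)\geq n .
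\]
These ideals form a $\sigma$-stable ring filtration with $J^n\subseteq F^n$ and
$F^{2mn}\subseteq J^n$. The Rees ring $\bigoplus_{n\geq0}F^nX^n$ is generated over
$R$ by the $J_jX^i$ with $j<m$ and $i\leq m+j$. It is thus a finitely generated
commutative $R$-algebra, and $F^\bullet$ is a Noetherian filtration. We have
$\delta(R)\subseteq F^1$ and $J_m\subseteq J^2\subseteq F^{2m}$, hence
$\delta(J_j)\subseteq F^{m+j+1}$ for $j<m$. By the Leibniz rule
$\delta(F^n)\subseteq F^{n+1}$, and Proposition \ref{criterion} applies with $N=1$.

Now suppose that $\sigma=\id+c\delta$. Take $I$ as in Lemma \ref{stable} and filter
$A$ and $B$ by the powers $I^nA$ and $I^nB$ of the ideals $IA$ and $IB$. As
$\delta$ is nilpotent on $I/I^2$, we can successively choose $x_1,\ldots,x_s\in I$
such that the ideals $W_i:=I^2+Rx_1+\ldots+Rx_i$ satisfy
$\delta(x_i)\in W_{i-1}$ and $W_s=I$. Each $W_i$ is mapped into itself by $\delta$,
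hence by $\sigma$, and is stable because it has finite colength. We have
\[
 tx_i-x_it=\delta(x_i)(ct+1)\in W_{i-1}A,
\]
so $x_i$ is central modulo the closed ideal $W_{i-1}A$. The ring $\gr A$ is
generated by $A/IA$ and the commuting classes $\bar x_i$ of degree one. Therefore
each $\bar x_i$ is central modulo $\bar x_1,\ldots,\bar x_{i-1}$. The quotient of
$\gr A$ by all of them is $A/IA$, which is Noetherian by Proposition
\ref{bounded}.

A non-negatively graded ring $E$ is Noetherian if $E/xE$ is so for a central
homogeneous element $x$ of positive degree. Indeed, the $x$-adic filtration is
finite in each degree and its graded ring is a quotient of $(E/xE)[X]$. Hence
$\gr A$ is Noetherian. Since $B/I^{n+1}B$ is a quotient of some $B_k$, every
homogeneous element of $\gr B$ lies in $t^{-j}\gr A$ for some $j$. So $\gr B$ is
left Noetherian too. For a left ideal $L$ of the complete filtered ring $C=A$ or
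$C=B$, lifts $f_a$ of finitely many homogeneous generators of $\gr L$ now satisfy
\eqref{strict} with $F^n=I^n$. We conclude as before.
\end{proof}

\begin{thm}\label{noeth}
Let $R$ be a Noetherian pseudocompact ring and $\delta$ a $\sigma$-nilpotent
$\sigma$-derivation. Assume one of the following:
\begin{enumerate}
\item[(a)] $R$ has a Noetherian filtration with $\delta(F^n)\subseteq F^{n+1}$ for
all $n\geq0$;
\item[(b)] $R/J$ is finite and $R$ has a Noetherian filtration (as is the case if
$\bigoplus_nJ^n/J^{n+1}$ is Noetherian);
\item[(c)] $R$ is commutative.
\end{enumerate}
Then $A$ and $B$ are Noetherian, and $B$ is flat over $A$ and faithfully flat over
$A_S$.
\end{thm}

\begin{proof}
Each hypothesis passes to $(R^{\op},\sigma^{-1},\delta')$. By Lemma \ref{flat} it
thus suffices to see that $(R,\sigma,\delta)$ is good. In case (a) this is
Proposition \ref{criterion} with $N=1$, and in case (c) it is Proposition
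\ref{commutative}. In case (b) the ring $R$ is a finite product of pro-$p$ rings
for distinct primes $p$, each of them preserved by $\sigma$. So we may assume that
$p\in J$. The image of $F^\bullet$ is a Noetherian filtration of $R/pR$, and by
Lemma \ref{modp} we may assume that $pR=0$. Now apply Propositions \ref{charp} and
\ref{criterion}.
\end{proof}

In case (a) the statement that $A$ is Noetherian is essentially
\cite[lem.\ 1.5]{sv1}; what is new in that case concerns $B$.

\section{Iwasawa algebras and further examples}

Let $\cO$ be a commutative complete Noetherian local ring with finite residue field
of characteristic $p$, and let $H$ be a compact $p$-adic Lie group.

\begin{cor}\label{iwasawa}
Let $R=\cO[[H]]$ and let $\sigma$ be induced by an automorphism of $\cO$ and a
continuous automorphism of $H$. Then the conclusions of Theorems \ref{main} and
\ref{noeth} hold for every $\sigma$-nilpotent $\sigma$-derivation $\delta$. If $H$
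is uniform with $[H,H]\subseteq H^{p^2}$, the same is true for every ring
automorphism $\sigma$ of $R$.
\end{cor}

\begin{proof}
The group $H$ has an open characteristic uniform subgroup $U$, and $H_0:=U^p$ is
uniform with $[H_0,H_0]\subseteq H_0^{p^2}$ (see \cite[chap.\ 4 and 8]{ddms}). In the
second situation we take $H_0:=H$. Let $\fM$ be the maximal ideal of $\cO[[H_0]]$.
The finite dimensional space $\fM/\fM^2$ is spanned by elements of $\cO$ and
elements $h-1$ with $h\in H_0$. Every commutator in $H_0$ is of the form
$h^{p^2}$, and $h^{p^2}-1\in\fM^3$. As in \cite[lem.\ 3.3]{sv2} it follows that the
$\fM$-adic graded ring of $\cO[[H_0]]$ is commutative and finitely generated.
Coset representatives of $H/H_0$ normalise $\fM$, so the graded ring of $R$ for
$F^n:=\fM^nR$ is a finitely generated module over it on both sides. Thus $R$ is
Noetherian, $F^\bullet$ is a Noetherian filtration, and we are in case (b) of
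Theorem \ref{noeth}.
\end{proof}

The Iwasawa algebra of $H\rtimes\Z_p$ is the case $\delta=\sigma-\id$
\cite[\S4]{sv1}. So \cite[thm.\ 3.7]{sv2} is contained in the corollary. We end
with two examples, one for each of the two hypotheses that we have removed.

\begin{exa}
Let $R=\Z_p[[x]]$, $\sigma=\id$ and $\delta=d/dx$. Then
$\delta^m(R)\subseteq m!\,R$, and $A$ is a completed Weyl algebra with $tx-xt=1$.
Here $JA$ is not an ideal, so that the set $\C_A(JA)$ of \cite{sv2} is not even
defined. The ideal $I=(p,x^p)$ is stable. The action on $A/AJ=\Fp[[t]]$, where $x$
acts as $-d/dt$, gives a homomorphism
\[
 A/IA\longrightarrow M_p(\Fp[[t^p]]).
\]
Both sides are free of rank $p^2$ over $\Fp[[t^p]]$. Modulo $t^p$ the map is
surjective, since $t$ and $d/dt$ generate all linear endomorphisms of
$\Fp[t]/(t^p)$. So it is an isomorphism. By Remark \ref{recover} the Ore set $S$
consists of the series whose image has non-zero determinant. The ring $B$ is
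Noetherian and faithfully flat over $A_S$, and $B/\Jac(B)\cong M_p(\Fp((t^p)))$.
\end{exa}

\begin{exa}\label{onesided}
Let $k$ be a field and $R=k[x,y]/(x,y)^2$. Let $\sigma$ interchange $x$ and $y$, and
let $\delta$ be the $k$-linear $\sigma$-derivation with $\delta(x)=y$ and
$\delta(y)=0$. Then $\delta^2=0$ but $\delta'(y)=-y$. So $\delta$ is not
$\sigma$-nilpotent, and the nilpotence of $\delta'$, which is used in
\cite[\S1.1]{sv2} and in \cite[\S2]{gs} to invert $t$, fails as well. In fact
$yt^j\equiv\pm y$ modulo $tP$, so that $T$ is not a right Ore set in $P$.
Nevertheless $\fc^2=0$ by \eqref{cofinal}, and Proposition \ref{artin} shows that
$T$ is an Ore set on both sides in $A$, with Artinian localisation $B=A_T$.
\end{exa}

\end{document}
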